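\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\OK}{\mathcal{O}_{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Vaisman metrics on solvmanifolds and the minimum principle]
{Vaisman metrics on solvmanifolds\\ and the minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kasuya's theorem that certain solvmanifolds with
left-invariant complex structures carry no Vaisman metric. The proof evaluates
the equation $d\omega=\theta\wedge\omega$ on three vector fields at a minimum
point of a function. The same argument applies directly to Oeljeklaus-Toma
manifolds.
\end{abstract}

\maketitle

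\section{Introduction}

Let $(M,J,g)$ be a connected Hermitian manifold and put $\omega=g(J-,-)$. One
says that $g$ is locally conformal K\"ahler (LCK) when
$d\omega=\theta\wedge\omega$ for some closed $1$-form $\theta$, the Lee form.
It is Vaisman when, in addition, $\theta$ is parallel for the Levi-Civita
connection $\nabla$. As in \cite{K}, the K\"ahler case $\theta=0$ is excluded.
So the Lee form of a Vaisman metric vanishes nowhere.

A solvmanifold is a quotient $\Gamma\backslash G$ of a simply connected solvable
Lie group by a lattice, that is, by a discrete cocompact subgroup. Left-invariant
tensors on $G$ descend to it. We write $\g$ for the Lie algebra of $G$ and
$b_{1}(\g)=\dim\g/[\g,\g]$. The aim of this note is an elementary proof of the
following result, which for semi-simple $\phi$ is the main theorem of Kasuya's
paper \cite[Theorem 1.1]{K}.

\begin{theorem}\label{main}
Let $\Gamma$ be a lattice in a semi-direct product
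$G=\R^{m}\ltimes_{\phi}\R^{n}$, and let $J$ be a left-invariant complex
structure on $G$. If
\[
\dim[G,G]>\tfrac12\dim G
\qquad\text{and}\qquad
b_{1}(\Gamma\backslash G)=b_{1}(\g),
\]
then no Hermitian metric on $(\Gamma\backslash G,J)$, left-invariant or not, is
Vaisman.
\end{theorem}

Kasuya works with the cohomology of $d_{\theta}=d-\theta\wedge$. He makes the
Lee form invariant by a conformal change, and the metric invariant by Belgun's
averaging \cite{Bel}. He then splits the semi-simple module $\R^{n}$ and uses a
bigrading of $\bigwedge\g^{\ast}$ to show that $\omega$ is not
$d_{\theta}$-exact. This contradicts the vanishing theorem of de Le\'on,
L\'opez, Marrero and Padr\'on \cite{LL}.

Vaisman solvmanifolds have since been classified: by Sawai \cite{Saw} for
completely solvable groups with invariant $J$, by Andrada and Origlia \cite{AO}
for invariant Vaisman structures, and by Gomes \cite{Go} up to finite covers
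with no invariance assumption. Gomes's theorem goes much further than Theorem
\ref{main}. It rests on the structure theorem for compact Vaisman manifolds and
on results about fundamental groups of Sasakian manifolds and about aspherical
Sasakian manifolds.

We keep only the first step of Kasuya's proof, which writes
$\theta=\theta_{0}+df$ with $\theta_{0}$ invariant. After that we look at a
single point, a minimum of $f$. There is no averaging or integration, no
$d_{\theta}$-cohomology and no decomposition of $\phi$, and no result on LCK
manifolds or on lattices is quoted. The whole proof consists of Lemma \ref{key}
and the three paragraphs of Section \ref{solv}.

The principal application in \cite{K} is the following.

\begin{corollary}\label{ot}
There is no Vaisman metric on an Oeljeklaus-Toma manifold.
\end{corollary}

In \cite{K} this requires a presentation of these manifolds as solvmanifolds
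and a comparison theorem for first cohomology. In Section \ref{OT} we obtain it
from Lemma \ref{key} without either.

\section{Vaisman metrics and commuting vector fields}

\begin{lemma}\label{key}
Let $(M,J,g)$ be a Vaisman manifold, not necessarily compact. Let $X$ and
$Y=JX$ be vector fields with $[X,Y]=0$. Then
\begin{equation}\label{id}
X(\theta(X))+Y(\theta(Y))+|\theta|^{2}|X|^{2}=\theta(X)^{2}+\theta(Y)^{2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be the vector field dual to $\theta$. We evaluate
$d\omega=\theta\wedge\omega$ on $(A,X,Y)$. Since $\omega(X,-)=g(Y,-)$ and
$\omega(Y,-)=-g(X,-)$, we have
\[
\omega(X,Y)=|X|^{2},\qquad \omega(Y,A)=-\theta(X),\qquad
\omega(A,X)=-\theta(Y).
\]
Hence
\[
(\theta\wedge\omega)(A,X,Y)=|\theta|^{2}|X|^{2}-\theta(X)^{2}-\theta(Y)^{2}.
\]
The usual formula for $d$, together with $[X,Y]=0$, gives
\[
d\omega(A,X,Y)=-X(\theta(X))-Y(\theta(Y))
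+A(|X|^{2})-g([A,X],X)-g([A,Y],Y).
\]
As $A$ is parallel, $[A,X]=\nabla_{A}X$ and $[A,Y]=\nabla_{A}Y$. Therefore
$g([A,X],X)$ and $g([A,Y],Y)$ are both equal to $\frac12A(|X|^{2})$, and the
last three terms cancel. Comparing the two expressions gives \eqref{id}.
\end{proof}

\begin{remark}
The identity is not new. It is the value on $(X,JX)$ of the classical formula
$d(J\theta)=\theta\wedge J\theta-|\theta|^{2}\omega$, where
$J\theta=-\theta\circ J$ (see \cite{V}). For Vaisman Lie algebras, the LCK
equation is evaluated on the Lee vector in a similar way in
\cite[Section 3]{AO}. If $\theta=dh$, then \eqref{id} reads
$(X^{2}+Y^{2})e^{-h}=e^{-h}|\theta|^{2}|X|^{2}$. This reflects the known fact
that $e^{-h}$ is a K\"ahler potential \cite{Ve,OV1}, and the argument below is
the maximum principle for that potential along a complex curve.
\end{remark}

\section{Vaisman metrics on meta-abelian solvmanifolds}\label{solv}

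We regard elements of $\g$ and $\g^{\ast}$ as vector fields and $1$-forms on
the compact manifold $M=\Gamma\backslash G$. A form $\alpha\in\g^{\ast}$ is
closed exactly when it vanishes on $[\g,\g]$, because
$d\alpha(U,V)=-\alpha([U,V])$ for $U,V\in\g$.

\begin{proof}[Proof of Theorem \ref{main}]
The subspaces $[\g,\g]$ and $J[\g,\g]$ each have more than half the dimension
of $\g$, so they meet non-trivially. Choose $X\neq0$ such that $X$ and $Y=JX$
both lie in $[\g,\g]$. Since $[\g,\g]$ is contained in the abelian ideal
$\R^{n}$, we have $[X,Y]=0$.

Assume that $g$ is a Vaisman metric on $(M,J)$, with Lee form $\theta$. An
exact $1$-form on the compact manifold $M$ has a zero, and a non-zero element
of $\g^{\ast}$ has none. So the closed elements of $\g^{\ast}$ inject into
$H^{1}(M,\R)$, and by $b_{1}(M)=b_{1}(\g)$ they represent every class. Thus
$\theta=\theta_{0}+df$ with $\theta_{0}\in\g^{\ast}$ closed and
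$f\in C^{\infty}(M)$. Since $\theta_{0}$ vanishes on $[\g,\g]$, we get
$\theta(X)=Xf$ and $\theta(Y)=Yf$. Now \eqref{id} becomes
\begin{equation}\label{min}
X^{2}f+Y^{2}f+|\theta|^{2}|X|^{2}=(Xf)^{2}+(Yf)^{2}.
\end{equation}

At a minimum point of $f$ we have $Xf=Yf=0$, $X^{2}f\ge0$ and $Y^{2}f\ge0$.
Neither $\theta$ nor $X$ vanishes there. So the left side of \eqref{min} is
positive and the right side is zero, a contradiction.
\end{proof}

\begin{remark}
The semi-direct product and the dimension bound served only to produce $X$. The
proof therefore works for any connected Lie group $G$ with a cocompact lattice
$\Gamma$ such that $b_{1}(\Gamma\backslash G)=b_{1}(\g)$, provided that
$[\g,\g]$ contains a commuting pair $X,JX$ with $X\ne0$. Integrability of $J$
was not used either. On the other hand, Kasuya's method also shows that certain
locally conformal symplectic forms are not $d_{\theta}$-exact
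\cite[Section 4]{K}. That separate statement is not needed for Theorem
\ref{main} and is not reproved here.
\end{remark}

\section{Oeljeklaus-Toma manifolds}\label{OT}

We recall the construction from \cite{OT}. Take a number field $K$ with $s>0$
real embeddings $\sigma_{1},\dots,\sigma_{s}$ and $t>0$ conjugate pairs of
non-real embeddings, represented by $\sigma_{s+1},\dots,\sigma_{s+t}$. The map
$\sigma=(\sigma_{1},\dots,\sigma_{s+t})$ sends the ring of integers $\OK$ onto
a lattice in $\R^{s}\times\C^{t}$. Let $H$ be the upper half plane, and write
$(w_{1},\dots,w_{s},z_{1},\dots,z_{t})$ for the coordinates on
$H^{s}\times\C^{t}$. An integer $b\in\OK$ acts on this space by the translation
$T_{b}$ through $\sigma(b)$. A totally positive unit $u$ acts by the
coordinatewise multiplication $R_{u}$ by $\sigma(u)$. For suitable groups $U$
of such units, of rank $s$, the group $U\ltimes\OK$ acts freely, properly
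discontinuously and cocompactly. The quotients are the Oeljeklaus-Toma (OT)
manifolds.

\begin{proof}[Proof of Corollary \ref{ot}]
Pull a Vaisman metric back to the simply connected space $H^{s}\times\C^{t}$,
and write its Lee form as $\theta=df$. Each deck transformation preserves $df$,
so it changes $f$ by an additive constant. Hence commutators of deck
transformations preserve $f$. Fix $u\in U$ with $u\neq1$. For $b\in\OK$ we have
\[
R_{u}T_{b}R_{u}^{-1}T_{b}^{-1}=T_{(u-1)b},
\]
and the non-zero ideal $(u-1)\OK$ has finite index in $\OK$. So the restriction
of $f$ to
\[
P=\{\operatorname{Im}w_{1}=\dots=\operatorname{Im}w_{s}=1\}
\cong\R^{s}\times\C^{t}
\]
is periodic under a lattice, and attains its minimum at some $p\in P$.

Let $X$ and $Y=JX$ be the coordinate vector fields of $\operatorname{Re}z_{1}$
and $\operatorname{Im}z_{1}$. They commute, so Lemma \ref{key} gives
\eqref{min}. They are also tangent to $P$, so at $p$ we have $Xf=Yf=0$,
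$X^{2}f\ge0$ and $Y^{2}f\ge0$. This contradicts \eqref{min} as before.
\end{proof}

\begin{remark}
The commutator identity above is the one underlying the equality $b_{1}=s$ in
\cite{OT}. Restriction to the tori covered by $P$ was used in
\cite[Appendix A]{MMP} to show that the LCK form of Oeljeklaus and Toma is not
$d_{\theta}$-exact. Stronger forms of Corollary \ref{ot} are known: OT
manifolds carry no LCK metric with potential \cite{OV2}, no $d_{\theta}$-exact
LCK metric \cite[Proposition 4.16]{O}, and no Vaisman metric for any complex
structure \cite{Go}.
\end{remark}

\end{document}
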